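\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\lce}{\textnormal{\textsc{lce}}}
\newcommand{\least}{\mathsf{least}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\Cross}{\textnormal{\textsc{Cross}}}

\title{Time-Space Optimal Square Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A string is square-free if none of its fragments consists of two equal, non-empty halves. For constant-size alphabets, this property has been known to be testable in linear time since the 1980s, and Ellert and Fischer [ICALP 2021] achieved the same for general ordered alphabets. Much less is known about the working memory that the test requires. For a read-only string of length $n$, G\k{a}sieniec, Kolpakov and Potapov [Theor.\ Comput.\ Sci.\ 2005] obtained $\Oh(n\log n)$ time with $\Oh(1)$ machine words and, for constant-size alphabets, $\Oh(n)$ time with $o(n)$ space. This left open whether linear time and constant space can be achieved together, even for ternary strings. We show that they can. Our algorithm is deterministic, works over any general ordered alphabet, and tests square-freeness in $\Oh(n)$ time with $\Oh(1)$ words of $\Theta(\log n)$ bits. It builds on an idea that Ellert, Gawrychowski and Gourdel [SODA 2023] introduced to save equality tests: use a sparse sample to find an approximate Lempel-Ziv factorisation, and pay for the work by deactivating copied fragments. As a consequence, we also find the longest square-free prefix in time proportional to its length and in constant space.
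\end{abstract}

\section{Introduction}

A square is a string such as \texttt{murmur} or \texttt{hotshots}, whose second half repeats the first. A string is square-free if no square occurs in it. For instance, \texttt{repetition} is not square-free because it contains \texttt{titi}. Thue~\cite{Thue} proved that three letters suffice for arbitrarily long square-free strings, so recognising such strings is already a non-trivial task over a ternary alphabet. It has become one of the standard problems of string algorithmics. In this paper we ask how much memory is needed to solve it in optimal time.

\paragraph{Detecting squares.}
The divide-and-conquer algorithm of Main and Lorentz~\cite{ML84} takes $\Oh(n\log n)$ time on a string of length $n$, and they showed that this is optimal if letters can only be tested for equality. For constant-size alphabets, linear time was achieved by Main and Lorentz~\cite{ML85} and by Crochemore~\cite{Cro86}. The latter algorithm uses a variant of the Lempel-Ziv (LZ) factorisation, as does the linear-time algorithm of Kolpakov and Kucherov~\cite{KK99} for all runs (maximal repetitions).

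Over a general ordered alphabet, letters can be compared but offer no other operation. In this setting, the characterisation of runs by Lyndon words due to Bannai et al.~\cite{Bannai} led to a series of faster algorithms~\cite{Kos16,GKRW,CIKKPR}, ending with the linear-time algorithm of Ellert and Fischer~\cite{EF21}. For unordered alphabets of size $\sigma$, Ellert, Gawrychowski and Gourdel~\cite{EGG} proved that the deterministic complexity is $\Theta(n\log\sigma)$. The running time is thus well understood, provided that one can afford suffix trees, Lyndon arrays or similarly large tables.

\paragraph{Constant space.}
A string algorithm is called time-space optimal if it runs in linear time and uses only $\Oh(1)$ words besides its read-only input. The best-known examples are the pattern matching algorithms of Galil and Seiferas~\cite{GS83} and of Crochemore and Perrin~\cite{CP91}. Others compute the period of a string~\cite{CR95} and its Lyndon factorisation~\cite{Duval}.

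For repetitions, G\k{a}sieniec, Kolpakov and Potapov~\cite{GKP} attained each of the two bounds separately. They find all runs in $\Oh(n\log n)$ time and constant space over general alphabets, or in $\Oh(n)$ time and $o(n)$ space over constant-size alphabets. To our knowledge, no $o(n\log n)$ time constant-space algorithm has been found since, not even for deciding whether a ternary string contains a square.

\begin{question}\label{q:main}
Can square-freeness be tested in linear time and constant space simultaneously?
\end{question}

\paragraph{Main results.}
We answer Question~\ref{q:main} positively, for all general ordered alphabets. We work in the Word RAM model with words of $\Theta(\log n)$ bits. The input can be accessed only by comparing two of its letters, so in particular we do not assume that several letters are packed into a word.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
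There is a deterministic algorithm that, given a read-only string of length $n$ over a general ordered alphabet, finds a square or reports that there is none in $\Oh(n)$ time, using $\Oh(1)$ words of working space.
\end{restatable}

The order on the alphabet cannot be dropped, by the lower bound of~\cite{ML84}. For constant-size alphabets, however, equality tests suffice: we store the first occurrence of each letter and order the letters by these positions. The theorem extends to finding the square that ends first.

\begin{restatable}{theorem}{prefixthm}\label{thm:prefix}
The length $\ell$ of the longest square-free prefix of a non-empty read-only string over a general ordered alphabet can be computed deterministically in $\Oh(\ell)$ time, using $\Oh(1)$ words of working space.
\end{restatable}

The hidden constants are very large, and we have not tried to reduce them. Our results concern detection only. Whether all runs can be listed in linear time and constant space remains open.

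\paragraph{Overview of the methods.}
Our starting point is the method of Ellert, Gawrychowski and Gourdel~\cite{EGG}. They cannot afford the exact LZ factorisation, so they derive an approximate one from a difference cover sample, at a cost that is sublinear on each scale. Any further work is charged to fragments that are known to be copies of earlier text. Such a fragment cannot contain the first square, and so it is deactivated on the smaller scales. We follow the same plan, but we have no room for their sparse suffix trees, for the factorisation, or even for a record of what has been deactivated.

Squares of period $\Theta(m)$ can be found by looking for nearby earlier occurrences of aligned blocks of length $m$. Done directly, this costs $\Oh(m)$ per block and $\Oh(n\log n)$ in total. In Section~\ref{sec:filter} we give a filter that spends only $\Oh(m/k)$ time on a block, where $k$ can be as large as $\log n$, and leaves $k^{\Oh(1)}$ candidate shifts. The filter matches $k$ sampled windows against $k$ others while keeping only a constant number of bits per window. A window that contains a local minimum of the suffix order can be aligned at this minimum. In any other window the suffix order is roughly unimodal, which allows us to align it by a kind of merging.

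Verifying every candidate from the beginning of the block would be too slow. But a mismatch anywhere in the block refutes a candidate, so we start each verification where the previous one failed. The successful comparisons then form an LZ-like factorisation of a prefix of the block. This prefix is a single interval that starts at the current position, and we deactivate it simply by jumping over it. The details are in Section~\ref{sec:alg}.

Before the jump, we must look for squares that are not contained in one phrase. Short ones are found around the phrase boundaries. Long ones occupy $\Oh(\log k)$ scales, and in Section~\ref{sec:long} we handle all these scales together in time linear in the length of the jump.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Strings.}
The input is $T=T[0..n)$ with $n\geq 2$. Intervals such as $[i,j]$ and $[i,j)$ consist of integers, $T[i..j)$ is the fragment at positions $[i,j)$, and logarithms are binary. To avoid boundary cases, we \emph{pad} the string by setting $T[i]=\#_i$ for $i\notin[0,n)$. The dummy letters $\#_i$ are pairwise distinct, ordered by their indices, and smaller than all real letters. A fragment that contains a dummy letter occurs only once, so padding creates no squares.

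We write $\lce(i,j)$ for the length of the longest common prefix of the suffixes starting at $i$ and $j$, which is finite for $i\ne j$. We write $i\prec j$ if the suffix starting at $i$ is lexicographically smaller than the one starting at $j$. The $\prec$-smallest position of an interval $I$ is denoted by $\least\,I$.

\paragraph{Computational model.}
Comparing two letters takes constant time, as do arithmetic, shifts and bitwise operations on words. An array of short fields with $\Oh(\log n)$ bits in total therefore fits into $\Oh(1)$ words and supports constant-time access. By \emph{constant space} we always mean $\Oh(1)$ words. We need one external result.

\begin{lemma}[Elmasry, Juhl, Katajainen and Satti~\cite{EJKS}]\label{lem:select}
The element of any given rank among $N$ elements of a totally ordered set, stored in a read-only array, can be found deterministically with $\Oh(N)$ time and comparisons and $\Oh(N)$ extra bits.
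\end{lemma}

\paragraph{Squares.}
A \emph{square of period} $p\ge1$ is a fragment $T[s..s+2p)$ with $T[s..s+p)=T[s+p..s+2p)$. It is \emph{minimal} if it contains no other square. If $T$ is not square-free, then its \emph{first square} is the shortest of the squares with the smallest end position. The following is immediate.

\begin{observation}\label{obs:first}
The first square is minimal, and it has no occurrence further to the left.
\end{observation}

Since we only need to catch minimal squares, we only need to search for square-free patterns. This is easy in constant space.

\begin{lemma}\label{lem:match}
Given a pattern $T[y..y+m)$ and an interval $I$ of length $\Oh(m)$, in $\Oh(m)$ time and constant space we can list occurrences of the pattern that start in $I$, such that any two listed positions are more than $m/2$ apart. If the pattern is square-free, then all occurrences starting in $I$ are listed.
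\end{lemma}

\begin{proof}
Let $i$ start at the left end of $I$. While $i\in I$, compute $\ell=\min(m,\lce(i,y))$ naively, list $i$ if $\ell=m$, and increase $i$ by $\lfloor \ell/2\rfloor+1$. The cost of a step is proportional to the increase. If we skip an occurrence at $i+d$ with $1\le d\le \ell/2$, then $T[y..y+d)=T[i+d..i+2d)=T[y+d..y+2d)$, so the pattern contains a square.
\end{proof}

The next lemma is a constant-space version of the combining step of Main and Lorentz~\cite{ML84}. Its proof uses a known technique, see~\cite{AB96,Kos15}.

\begin{lemma}\label{lem:cross}
There is a procedure $\Cross(z,P)$ that runs in $\Oh(P)$ time and constant space, and returns either a square or nothing. If position $z$ belongs to a minimal square $S$ of period at most $P$, then the procedure returns a square that ends no later than $S$.
\end{lemma}

\begin{proof}
The $\Oh(1)$ possible squares of period at most $3$ that contain $z$ are checked directly. Next, consider each power of two $m\le P/4$ and each multiple $y$ of $m$ with $|y-z|<16m$. Use Lemma~\ref{lem:match} to list $\Oh(1)$ shifts $\delta\in[4m,8m)$ such that $T[y..y+m)$ occurs at $y-\delta$. For each of them, find the largest $f,g\in[0,\delta]$ such that $T[i]=T[i-\delta]$ for all $i\in[y-g,y+f)$. If $f+g\ge\delta$, then $T[y-g-\delta..y-g+\delta)$ is a square. Among all squares found, return one that ends first. Each $m$ costs $\Oh(m)$ time, which sums to $\Oh(P)$.

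Let $S=T[s..s+2p)$ with $4\le p\le P$, and choose $m$ with $4m\le p<8m$. The second half of $S$ contains a fragment $T[y..y+m)$ with $m\mid y$. This fragment is square-free and $|y-z|<2p<16m$, so the shift $p$ is listed. For this shift we have $g\ge y-s-p$ and $f\ge s+2p-y$. Hence a square is found, and $y-g+p\le s+2p$.
\end{proof}

\paragraph{Minimal suffixes and valleys.}
To pick corresponding positions in equal fragments we use local minima, in the spirit of minimizers~\cite{SWA} and synchronizing sets~\cite{KK19}. They are computed by a simplified form of Duval's scan~\cite{Duval}.

\begin{lemma}\label{lem:least}
Given $b\le e$, in $\Oh(e-b+1)$ time and constant space we can either compute $\least[b,e]$ or find a square in $T[b..2e-b)$. If no square is found and $T[b..2e-b)$ also occurs at position $b+d$, then $\least[b+d,e+d]=\least[b,e]+d$. In particular, this holds whenever $T[b..2e-b)$ is square-free.
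\end{lemma}

\begin{proof}
We maintain $i=\least[b,j)$, starting with $i=b$ and $j=b+1$. While $j\le e$, compute $\ell=\min(j-i,\lce(i,j))$. If $\ell=j-i$, then $T[i..2j-i)$ is a square. Otherwise there are two cases.
\begin{itemize}
\item If $T[i+\ell]<T[j+\ell]$, then $i\preceq i+c\prec j+c$ for all $c\in[0,\ell]$, and we increase $j$ by $\ell+1$.
\item If $T[i+\ell]>T[j+\ell]$, then $j\prec i$, and we replace $(i,j)$ by $(j,j+1)$.
\end{itemize}
In both cases $i+j$ grows by at least $\ell+1$, which gives the time bound. Only letters of $T[b..2e-b)$ are inspected, so the scan behaves identically on every occurrence of this fragment.
\end{proof}

From now on, the whole test stops as soon as this scan finds a square. We may therefore describe our procedures as if the scan always returned a position.

\begin{definition}
A position $v$ is a \emph{$\rho$-valley} if $v=\least[v-\rho,v+\rho]$.
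\end{definition}

A $\rho$-valley is the $\prec$-smallest position of every interval of length at most $\rho$ that contains it. Conversely, the definition directly implies the following.

\begin{observation}\label{obs:valley}
For $b\le c$, the position $\least[b,c+\rho)$ is a $\rho$-valley or lies in $[b,b+\rho)\cup[c,c+\rho)$.
\end{observation}

\section{Filtering Shifts in Sublinear Time}\label{sec:filter}

Throughout this section we fix a fragment $X=T[x..x+m)$. We call a shift $\delta\in[4m,8m)$ \emph{valid} if $X$ is square-free and occurs at position $x-\delta$. Our goal is to enumerate a small superset of the valid shifts in much less than $m$ time. We do so recursively, with subproblems of the following form.

\begin{definition}
A \emph{task} $(A,B,\kappa,D)$ consists of a \emph{capacity} $\kappa$ and a \emph{scale} $D$, both powers of two, and two lists $A,B$ of at most $\kappa$ positions each. It \emph{covers} a shift $\delta$ if there are $a\in A$ and $b\in B$ such that
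\[
|a-b-\delta|\le D\qquad\text{and}\qquad [a-8D,a+8D)\subseteq[x,x+m).
\]
\end{definition}

\subsection{Splitting a Task}

For a task of scale $D\ge 2^{37}$, the \emph{refinement} of $A$ is the list of the positions $a+cD/2^{37}$, over all entries $a$ of $A$ and all integers $c$ with $|c|\le 3\cdot2^{37}$. The refinement of $B$ is defined likewise. A refinement has $\Oh(\kappa)$ entries, so any of its sublists is described by a mask of $\Oh(\kappa)$ bits.

\begin{lemma}\label{lem:split}
Let $(A,B,\kappa,D)$ be a task with $2\le\kappa\le\log n$ and $D\ge2^{37}$. Assume that any entry of $A$ or $B$ can be retrieved in $\Oh(D)$ time and constant space. In $\Oh(\kappa D)$ time and constant space, we can find a square or compute at most $2^{36}$ tasks of capacity $\kappa/2$, called children, such that:
\begin{enumerate}
\item every child has scale $D/2^{14}$ or $D/2^{37}$, and the scales of all children sum to at most $D$;
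\item the lists of every child are sublists of the refinements of $A$ and $B$, given as masks;
\item every valid shift covered by the task is covered by some child.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=2^7$, $R=D/r^2$ and $R'=D/2^{37}$. We create two families of children.

\medskip\noindent\emph{First family.}
For each $a\in A$, partition $[a-3D,a+3D)$ into $6r^2$ blocks of length $R$. Compute the $\prec$-smallest position of each block and round it down to an element of $a+R'\mathbb Z$. This gives at most $6r^2\kappa$ positions, which we divide into at most $12r^2$ lists of size at most $\kappa/2$. Do the same for $B$. Create a child of scale $R'$ for each pair of lists, one from either side. There are at most $144r^4=144\cdot2^{28}$ such children, and their scales sum to at most $\frac{144}{512}D<D/2$. The time is $\Oh(\kappa D)$ by Lemma~\ref{lem:least}.

\medskip\noindent\emph{Second family.}
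Define
\[
\key(i)=T[i..i+4D)\qquad\text{and}\qquad \mu(u)=\key(\least[u,u+R)).
\]
Keys are ordered lexicographically. Given $u$ and $u'$, we can compare $\mu(u)$ with $\mu(u')$ in $\Oh(D)$ time and constant space.

The \emph{baby steps} of $b\in B$ are the positions $b+jR$ for $j\in[0,2r)$. Order the at most $2r\kappa$ baby steps by their values of $\mu$, breaking ties by index. Cut this order into at most $4r$ consecutive \emph{groups} of size $\kappa/2$, where the last group may be smaller. No sorting is needed for this. The first and last member of each group are found by Lemma~\ref{lem:select}, and then $\Oh(1)$ comparisons assign any baby step to its group. The \emph{span} of a group is the closed interval of keys from its smallest to its largest value of $\mu$.

The \emph{giant steps} of $a\in A$ are the positions $a+irR$ for $i\in[-r,r+1]$. The \emph{range} of a giant step $g$ is the closed interval of keys with endpoints $\mu(g-R)$ and $\mu(g+R)$, in whichever order. We \emph{retain} $a$ if no key belongs to the ranges of more than three of its giant steps. This is decided by comparing the $\Oh(1)$ endpoints.

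For each group, collect the giant steps of retained entries whose ranges intersect its span. Divide them into as few lists of size at most $\kappa/2$ as possible, and pair each list with the group to form a child of scale $R$. Altogether we make $\Oh(\kappa)$ comparisons of values of $\mu$, so the time is $\Oh(\kappa D)$. We store $\Oh(\kappa)$ bits and $\Oh(1)$ further words.

To count these children, note that a range intersecting the spans of $q$ groups contains the right endpoints of the first $q-1$ of these spans. Each right endpoint lies in at most $3\kappa$ ranges of retained entries. So the number of intersecting pairs of a range and a span is at most
\[
(2r+2)\kappa+4r\cdot3\kappa\le15r\kappa.
\]
Hence there are at most $30r+4r=34r$ children in the second family, and their scales sum to at most $34D/r<D/2$. The two families together have fewer than $2^{36}$ children, and the first two properties hold.

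\medskip\noindent\emph{Covering.}
Let $\delta$ be a valid shift, covered by means of $a\in A$ and $b\in B$. Then $T[a-8D..a+8D)$ is square-free and occurs again $\delta$ positions earlier. Every position $a'$ derived from $a$ is within distance $3D$ of $a$, and every child has scale at most $R$. So $a'$ automatically satisfies the containment condition in the definition of covering, and only the distance condition needs checking. Let $Z=[a-2D,a+2D)$.

Suppose first that $Z$ contains an $R$-valley $v$. By Lemma~\ref{lem:least}, $v-\delta$ is also an $R$-valley, and it lies in $[b-3D,b+3D)$. Both positions are $\prec$-smallest in their blocks, and their rounded values $a'$ and $b'$ satisfy $|a'-b'-\delta|<R'$. Thus a child of the first family covers $\delta$.

Now suppose that $Z$ contains no $R$-valley. The positions of $Z$ have distinct keys, since equal keys at distance less than $4D$ would give a square in $T[a-2D..a+6D)$. Hence the order of keys agrees with $\prec$ on $Z$. Let $U=[a-2D,a+2D-R]$. For $u_1\le u_2\le u_3$ in $U$, Observation~\ref{obs:valley} applied to $[u_1,u_3+R)$ gives
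\[
\mu(u_2)\ge\min(\mu(u_1),\mu(u_3)).
\]
Consequently, if $u^*$ maximises $\mu$ over $U$, then $\mu$ is non-decreasing on $U$ up to $u^*$ and non-increasing from $u^*$ on.

Call a giant step $g$ of $a$ \emph{regular} if $|g-u^*|\ge R$. At most one giant step is not regular, and $\mu$ is monotone on $[g-R,g+R]\subseteq U$ for every regular $g$. Disjoint blocks in $Z$ have different values of $\mu$. Therefore the regular giant steps to the left of $u^*$ have pairwise disjoint ranges, and so do those to its right. It follows that $a$ is retained.

Since $|b+\delta-a|\le D=r\cdot rR$, the interval $[b+\delta,b+\delta+2rR)$ contains two giant steps of $a$. Let $g$ be a regular one. There is a baby step $b'$ of $b$ with $b'+\delta\in(g-R,g]$. The fragment of length $4D+R$ starting at $b'+\delta$ is square-free and also occurs at $b'$, so $\mu(b')=\mu(b'+\delta)$ by Lemma~\ref{lem:least}. By monotonicity, this key belongs to the range of $g$. Hence some child of the second family contains both $g$ and $b'$. As $|g-b'-\delta|<R$, this child covers $\delta$.
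\end{proof}

\subsection{Enumerating the Candidates}

We now apply Lemma~\ref{lem:split} recursively. The fewer positions a task has, the more bits we spend on each of them. A similar trade appears in the sorting algorithm of Pagter and Rauhe~\cite{PR98}.

\begin{lemma}\label{lem:filter}
Let $k$ and $m$ be powers of two with $64\le k\le\log n$ and $m\ge k^{40}$. In $\Oh(m/k)$ time and constant space, we can find a square or enumerate at most $k^{37}$ \emph{candidates} from $[4m,8m)$ that include all valid shifts.
\end{lemma}

\begin{proof}
The root task is the usual square-root construction of a difference cover (see~\cite{BK03,EGG}), stretched by a factor of $D_0=4m/k^2$. It has capacity $k$, scale $D_0$, and lists
\[
A=\bigl(x+\tfrac m2+iD_0\bigr)_{i\in[0,k)},\qquad B=\bigl(x+\tfrac m2-4m-jkD_0\bigr)_{j\in[0,k)}.
\]
The differences $a-b$ are exactly the multiples of $D_0$ in $[4m,8m)$, and $(k+8)D_0\le m/2$. So the root covers every shift in $[4m,8m)$.

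We split tasks in depth-first order until the capacity is $1$, which happens at depth $\log k$. Tasks with an empty list are dropped. At a leaf of scale $D$ with lists $(a)$ and $(b)$, we use Lemma~\ref{lem:match} to search for $T[a..a+D)$ at the starting positions $[b-D,b+D]$. For each of the at most four listed positions $i$, we output $a-i$ if it lies in $[4m,8m)$. A valid shift $\delta$ is covered by some leaf. At that leaf the pattern is a fragment of $X$, so it is square-free and occurs at $a-\delta\in[b-D,b+D]$. Hence $\delta$ is output. There are at most $k^{36}$ leaves and thus at most $4k^{36}\le k^{37}$ candidates, counted with multiplicity.

A task at depth $d$ has scale at least $D_0/2^{37d}$, and $D_0/k^{37}=4m/k^{39}\ge4k$. So all scales are at least $4k$, and every task that we split has scale at least $2^{37}$.

The stack frame at depth $d$ holds the masks of the children, one bit per child for its scale, and the index of the current child. This is $\Oh(k/2^d)$ bits, so the entire stack has $\Oh(k)$ bits. Positions are not stored in the frames. To retrieve an entry of the current task, we scan its mask, which gives an offset and the index of an entry of the parent, and continue in this way up to the root. This takes $\Oh(k)$ time, which meets the requirement of Lemma~\ref{lem:split} because all scales exceed $k$. Only one split is in progress at any moment, so the total space is constant.

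Finally, the scales at any fixed depth sum to at most $D_0$. The tasks at depth $d$ therefore take $\Oh(kD_0/2^d)$ time together, and the total is $\Oh(kD_0)=\Oh(m/k)$.
\end{proof}

\section{Detecting Long Squares}\label{sec:long}

In this section we find squares that are long compared to a given fragment, in time linear in the length of the fragment. We first show how to answer $\lce$ queries for a few consistently chosen positions, and then apply this to valleys.

\subsection{Longest Common Extensions for a Small Sample}

The following construction combines blind search~\cite{FG99} with the amortisation of Kasai et al.~\cite{Kasai}. To save space, it stores only the leading bits of each answer.

\begin{lemma}\label{lem:table}
Let $W$ be a padded string of length $M$, let $L$ and $\eta$ be positive integers, and let $b_1<\dots<b_h$ be positions, each of which can be retrieved in $\Oh(\eta)$ time and constant space. Assume that every occurrence of every $W[b_i..b_i+L)$ starts at one of these positions. After $\Oh(M+hL+h^2\eta)$ preprocessing time, any value $\lce(b_i,b_j)$ with $i\neq j$ can be computed in $\Oh(\eta)$ time. The space is $\Oh(h^2\log(2+M/\eta))$ bits plus $\Oh(1)$ words.
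\end{lemma}

\begin{proof}
We store the table of values $\lfloor\lce(b_i,b_j)/\eta\rfloor$. An exact value is recovered from its entry by comparing at most $\eta$ pairs of letters. For $j=2,\dots,h$, we fill in the entries with $i<j$ in three steps.

First, we find an index $c<j$ that maximises $\lce(b_c,b_j)$ by a sequence of duels. To choose between $i$ and $i'$, we recover $\ell=\lce(b_i,b_{i'})$, keep $i$ if $W[b_i+\ell]=W[b_j+\ell]$, and keep $i'$ otherwise. If one of $\lce(b_i,b_j)$ and $\lce(b_{i'},b_j)$ is less than $\ell$, then the two are equal and either choice is correct. Otherwise at most one of them exceeds $\ell$, and if one does then we keep it. The duels take $\Oh(h\eta)$ time.

Second, we compute $\ell_j=\lce(b_c,b_j)$. We maintain $e=\max_{1<j'<j}(b_{j'}+\ell_{j'})$, with $e=-\infty$ for $j=2$. Suppose that $e\ge b_j+L$. Then $W[b_j..e)$ is a suffix of a fragment that has an earlier occurrence, so it has an earlier occurrence itself. By the assumption, this occurrence starts at some $b_i$ with $i<j$. Hence $\ell_j\ge e-b_j$, and we start comparing letters at position $e$. If instead $e<b_j+L$, we start at $b_j$. In both cases, fewer than $L$ positions before $e$ are examined. Each successfully matched position from $e$ onwards lies before the next value of $e$. So this step takes $\Oh(M+hL)$ time over all $j$.

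Third, the maximality of $\ell_j$ implies $\lce(b_i,b_j)=\min(\ell_j,\lce(b_i,b_c))$ for all $i<j$ with $i\ne c$. This gives the remaining entries.
\end{proof}

\subsection{Handling Many Scales at Once}

\begin{lemma}\label{lem:band}
Let $t\ge16$ and $M\ge t^2$ be powers of two with $t^3\le\log n$. Given a fragment $W$ of length $M$, in $\Oh(M)$ time and constant space we can find a square or conclude that $W$ contains no minimal square of period at least $M/t$.
\end{lemma}

\begin{proof}
We treat $W=W[0..M)$ as a padded string of its own, and all notions below refer to this string. Let $\rho=M/(16t)$ and $\eta=M/t^2$, so that $1\le\eta\le\rho$. The algorithm has three steps.

First, we find all $\rho$-valleys $v_1<\dots<v_h$ in $[0,M)$. For each aligned block of length $\rho$, we compute its $\prec$-smallest position $v$ and test whether $v=\least[v-\rho,v+\rho]$. This takes $\Oh(M)$ time and shows that $h\le16t$. For each valley $v$ we store only $\lfloor v/\eta\rfloor$, in $\Oh(\log t)$ bits. We can recover $v$ in $\Oh(\eta)$ time as the $\prec$-smallest position of its aligned block of length $\eta$.

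Second, we examine all pairs of valleys. The \emph{marker} of $v_i$ is the fragment $W[v_i-\rho..v_i+3\rho)$. The scan that confirmed $v_i$ found no square, so by Lemma~\ref{lem:least} every occurrence of a marker is again a marker. We can thus apply Lemma~\ref{lem:table} with $L=4\rho$, both to the markers in $W$ and to the reversed markers in the reversal of $W$. This takes $\Oh(M+t\rho+t^2\eta)=\Oh(M)$ time and $\Oh(t^2\log t)=\Oh(\log n)$ bits. For each pair $i<j$, we now check in $\Oh(\eta)$ time whether the two markers are equal and, if so, extend this match maximally in both directions. If the extended match has length at least $v_j-v_i$, then it yields a square of period $v_j-v_i$. All pairs take $\Oh(h^2\eta)=\Oh(M)$ time.

Third, let $v_0=-1$ and $v_{h+1}=M$. For each $i\in[0,h]$ and $\gamma=v_{i+1}-v_i$, we call $\Cross(v_i,2\gamma)$ and $\Cross(v_{i+1},2\gamma)$. This also takes $\Oh(M)$ time.

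For correctness, let $S=W[s..s+2p)$ be a minimal square with $p\ge M/t=16\rho$, and let $J=[s+\rho,s+p-3\rho]$. If $J$ contains a valley $v$, then the marker of $v$ lies in the first half of $S$. Hence $v+p$ is also a valley, and this pair yields a square in the second step.

Otherwise $J\subseteq(v_i,v_{i+1})$ for some $i$, and $\gamma=v_{i+1}-v_i>p-4\rho\ge p/2$. We claim that $S$ nevertheless contains some valley. Then $S$ contains $v_i$ or $v_{i+1}$, and the third step finds a square.

To prove the claim, let $B_1=[s,s+\rho)$ and $B_2=[s+\rho,s+2\rho)$, and let $B_3$ and $B_4$ be their translates by $p$. The length-$2\rho$ substrings starting in $B_1\cup B_2$ lie in the square-free first half of $S$. So they are pairwise distinct, and each occurs again $p$ positions later. Let the smallest of them start at $u\in B_1\cup B_2$. If $u\in B_1$, then $u+p\in B_3$ is $\prec$-smaller than every position of $B_2\cup B_4$. Observation~\ref{obs:valley} then gives a valley between $B_2$ and $B_4$. If $u\in B_2$, then $u$ is $\prec$-smaller than every position of $B_1\cup B_3$, and there is a valley between these two blocks.
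\end{proof}

\begin{corollary}\label{cor:long}
Let $t$ be as in Lemma~\ref{lem:band}, let $\theta\ge t^2$, and let $V$ be a fragment with $\theta\le|V|\le t^{c}\theta$ for a constant $c$. In $\Oh(|V|)$ time and constant space we can find a square or conclude that $V$ contains no minimal square of period at least $\theta$.
\end{corollary}

\begin{proof}
Let $M_0$ be the smallest power of two that is at least $2|V|$, and let $M_{i+1}=4M_i/t$. Since $t/4\ge\sqrt t$, only $\Oh(1)$ indices satisfy $M_i\ge4\theta$. For each of them, apply Lemma~\ref{lem:band} to the fragments of $T$ of length $M_i$ that start in $V$ at an offset divisible by $M_i/2$. This takes $\Oh(|V|)$ time per index. A square in $V$ of period $p\ge\theta$ satisfies $M_i/t\le p\le M_i/4$ for one of these indices. Its length is at most $M_i/2$, so it lies in one of the corresponding fragments.
\end{proof}

\section{Algorithm}\label{sec:alg}

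\subsection{Factorising and Skipping}

For a position $x\ge1$, let $m(x)$ be the largest power of two that divides $x$. For a power of two $m$, let $k(m)$ be the largest power of $8$ that does not exceed $\min(\log n,m^{1/40})$.

The algorithm stops as soon as any subroutine returns a square. It first checks for squares of period at most $3$ by a direct scan. Then it sets $x=1$ and performs \emph{rounds} as long as $x<n$. If the rounds end without a square, it reports that $T$ is square-free. The round at position $x$ uses $m=m(x)$ and $k=k(m)$, and proceeds as follows.

\begin{enumerate}
\item If $k<2^{12}$, call $\Cross(x,8m)$, increase $x$ by one, and end the round.
\item Let $\theta=m/k^{38}$ and $z=x$, and call $\Cross(z,\theta)$. Run the enumeration of Lemma~\ref{lem:filter} for $T[x..x+m)$. Whenever it outputs a candidate $\delta$, suspend it, compute
\[
z\leftarrow z+\min\bigl(x+m-z,\ \lce(z-\delta,z)\bigr)
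\]
by comparing letters, call $\Cross(z,\theta)$, and resume the enumeration.
\item Let $w=z-x$. If $w\le m/k$, increase $x$ by one and end the round.
\item Apply Corollary~\ref{cor:long} to $V=T[x-16w..x+17w)$ with $t=k^{1/3}$ and the current $\theta$. Then increase $x$ by $w$.
\end{enumerate}

The conditions of Lemma~\ref{lem:filter} hold by the choice of $k$. In step 4, $t\ge16$ is a power of two with $t^3\le\log n$. Moreover, $\theta\ge k^2\ge t^2$ and $\theta\le|V|\le33m=33t^{114}\theta$. So Corollary~\ref{cor:long} applies as well.

We call the successive values of $z$ in step 2 the \emph{cuts} of the round. They divide $T[x..x+w)$ into \emph{phrases}, some of which may be empty. By construction, every phrase has an occurrence further to the left. A round that reaches step 4 is called \emph{productive}, and we say that it \emph{deactivates} the interval $[x,x+w)$.

\begin{lemma}\label{lem:correct}
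If $T$ contains a square, then the algorithm finds a square.
\end{lemma}

\begin{proof}
Assume that it does not, and let $S=T[s..s+2p)$ be the first square, which is minimal by Observation~\ref{obs:first}. The initial scan ensures $p\ge4$. Let $m'$ be the power of two with $4m'\le p<8m'$. One of the first $2m'$ positions of the second half of $S$ is an odd multiple $y$ of $m'$. Then $m(y)=m'$, and $T[y..y+m')$ lies in the second half of $S$. Hence $p$ is a valid shift for this fragment.

We claim that some productive round deactivates an interval $[x,x+w)$ with $y\in[x,x+w)$ and $m'\le w$. Suppose first that there is a round at position $y$. It does not end in step 1, since $\Cross(y,8m')$ would return a square. So $p$ is one of its candidates, and processing this candidate moves $z$ to $y+m'$. Thus $w=m'$ and the round is productive. Now suppose that there is no round at $y$. Then $x<y<x+w$ for some productive round. Since $0<y-x<m(x)$ and $m(x)$ divides $x$, we have $m'=m(y-x)\le y-x<w$. This proves the claim.

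Consider this round. As $S$ contains $y$ and has length $2p<16w$, it lies in $V$. If $p\ge\theta$, then step 4 finds a square. If $p<\theta$ and $S$ contains a cut $z$, then $\Cross(z,\theta)$ finds a square. In the remaining case, $S$ contains $y\in[x,x+w)$ but no cut, so it lies inside one phrase. Then $S$ has an occurrence further to the left, which contradicts Observation~\ref{obs:first}.
\end{proof}

\begin{lemma}\label{lem:time}
The algorithm takes $\Oh(n)$ time and constant space.
\end{lemma}

\begin{proof}
Besides $\Oh(1)$ variables, we keep at most one suspended enumeration and one running subroutine. Cuts and phrases are never stored. Hence the space is constant.

Consider a round. Computing $m$ and $k$ takes $\Oh(1+\log k)$ time. If the round ends in step 1, then it takes $\Oh(m)=\Oh(m/k)$ time. Otherwise, the enumeration takes $\Oh(m/k)$ time, and the calls to $\Cross$ take $\Oh(k^{37}\theta)=\Oh(m/k)$ time. The updates of $z$ make $w$ successful comparisons in total, and at most one unsuccessful comparison for each of the at most $k^{37}\le m/k$ candidates. Step 4 takes $\Oh(w)$ time. So every round costs $\Oh(m/k)$, plus $\Oh(w)$ if it is productive.

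The deactivated intervals are pairwise disjoint. They lie in $[0,n)$, because phrases contain no dummy letters. Hence the $\Oh(w)$ terms sum to $\Oh(n)$. For the other terms, note that at most $n/2^j$ positions $x\in[1,n)$ have $m(x)=2^j$. Therefore
\[
\sum_{x=1}^{n-1}\frac{m(x)}{k(m(x))}
\le\sum_{j=0}^{\lfloor\log n\rfloor}\frac{n}{k(2^j)}
\le8n\sum_{j=0}^{\lfloor\log n\rfloor}\left(\frac1{\log n}+2^{-j/40}\right)=\Oh(n).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} together give the main result.

\mainthm*

\subsection{Computing the Longest Square-Free Prefix}

We now use Theorem~\ref{thm:main} as a black box on fragments of $T$. Let $\ell$ be the length of the longest square-free prefix. We test the prefixes of length $2,4,8,\dots$, capped at $n$, until one of them contains a square. This takes $\Oh(\ell)$ time. If none does, then $\ell=n$. Otherwise, we have an interval $I$ of length at most $2\ell$ that contains the first square $S$, and the last position of $S$ is $\ell$.

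While $|I|\ge2$, let $z$ be a middle position of $I$, and let $I_1$ and $I_2$ be the parts of $I$ strictly to its left and right. We call $\Cross(z,|I|)$, and keep track of the smallest end position of any square returned by these calls. Then we test the fragment at positions $I_1$. We continue with $I_1$ if this fragment contains a square, and with $I_2$ otherwise.

Suppose that $S$ lies in $I$ at the start of an iteration. If $S$ contains $z$, then by Lemma~\ref{lem:cross} we obtain a square that ends at position $\ell$. If $S$ lies in $I_1$, then we continue with $I_1$. If $S$ lies in $I_2$, then $I_1$ contains no square, since such a square would end before $S$, and we continue with $I_2$. The final interval is too short to contain $S$, so the first case occurs in some iteration. The smallest recorded end position is therefore $\ell$. An iteration takes $\Oh(|I|)$ time and at least halves $|I|$, which proves our second result.

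\prefixthm*

\end{document}
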